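\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{asn}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathsf S}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{Limited-Information Estimation of Heterogeneous Agent Models without Identified Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one block of a heterogeneous agent model can be estimated without identified shocks and without a model of the rest of the economy. A lagged variable can serve as an instrument whenever its ability to predict forecast and measurement errors dies out fast enough. Identification comes from the persistence of the block's aggregate inputs: generically, $d+1$ autoregressive roots identify $d$ parameters. A minimum distance estimator computed from the fake news matrix converges at rate $T^{-\alpha/2+o(1)}$, where $1-\alpha$ is a ratio of two half-lives. Under rational expectations, $\alpha=1$ in the one-asset household block with continuous income risk, however slowly the wealth distribution moves. Lower bounds show that the exponent is sharp, and that the rate $T^{-1/2}$ is unattainable in any block that lacks an exact aggregate Euler equation.
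\end{abstract}

\section{Introduction}

Heterogeneous agent (HA) models are assembled from blocks, and researchers often trust one block more than the others. For a representative agent, Hansen and Singleton (1982) showed how to estimate a block on its own. The residual of an Euler equation cannot be forecast, so any lagged variable is an instrument.

Liu, Plagborg-M{\o}ller, and Tan (2026, henceforth ``LPT'') recently gave a general method for HA blocks. It needs something that Hansen and Singleton did not. Because aggregate choices depend on a latent, predetermined distribution of agents, the instruments must be identified shocks, uncorrelated with everything that came before. Agents must also incorporate these shocks into their forecasts at once. Both requirements are demanding. Shock series are scarce, some prominent ones are predictable (Bauer and Swanson, 2023), and expectations appear to adjust slowly (Auclert, Rognlie, and Straub, 2020).

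In this paper we show that both requirements can be dropped, and we determine the cost. Our instruments may be correlated with the past distribution of agents in any way. They may also predict forecast and measurement errors, provided that this predictability decays at a geometric rate $r_0$. Rational expectations with serially uncorrelated measurement errors correspond to $r_0=0$.

The idea is that the block's own equations restrict how an old disturbance to the distribution can propagate. Movements in the data at any other rate of persistence must come from the aggregate inputs, and their size reveals the parameters. Our main result, Theorem \ref{thm:rate}, gives an estimator and a confidence set that converge at rate
\begin{equation}\label{eq:alpha}
T^{-\alpha/2+o(1)},\qquad \alpha=1-\frac{\log\rho}{\log\bar r},\qquad \bar r=\max\{r_0,r_e\},
\end{equation}
with $\alpha=1$ if $\bar r=0$. Here $\rho$ is the modulus of the least persistent root of the inputs that is used for identification. The number $r_e$ is the \emph{essential} spectral radius of the block's transition operator. It is the rate at which the distribution forgets its past after finitely many slow modes have been removed. It equals zero in the one-asset household block with continuous income risk, and in every block solved on a finite grid. For these blocks, under rational expectations, giving up identified shocks costs less than any power of the sample size.

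Theorem \ref{thm:lower} gives the converse. The exponent in \eqref{eq:alpha} cannot be improved, whether $\bar r$ is determined by $r_e$ or by $r_0$, and identification can fail outright when $\rho<r_e$. Moreover, root-$T$ estimation is impossible in any block that has no exact aggregate Euler equation. So the $o(1)$ term cannot be removed in general.

Like LPT, we treat the first-order approximation of the block as exact and require data on its inputs. Our results are asymptotic, and we report no simulations. The constants can be large when the block has many slow modes close to the roots of the inputs, so the confidence procedures are designed to remain valid when identification fails.

\paragraph{Literature.}
The closest papers are LPT and Cai (2026). Cai estimates household blocks from the fake news matrix and replaces rational expectations with survey data. Both papers instrument with identified shocks, following Barnichon and Mesters (2020). We know of no earlier identification result or rate of convergence for general HA blocks without such shocks.

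The representation of the block is due to Auclert, Bard\'oczy, Rognlie, and Straub (2021, ``ABRS''), and its extension to general beliefs to Auclert et al.\ (2020). Our transfer function is the symbol that Auclert, Rognlie, and Straub (2023) use to study determinacy. Quasi-differencing and lagging the instruments are classical remedies for errors with finite-order dynamics (Cumby, Huizinga, and Obstfeld, 1983); here the order is infinite. Our weight matrix has the form that Armstrong and Koles\'ar (2021) and Bonhomme and Weidner (2022) derive for locally misspecified models. Exponents like $\alpha$ are familiar from numerical analytic continuation (Demanet and Townsend, 2019). The dimension count behind generic identification is adapted from Sontag (2002).

\paragraph{Outline.}
Section \ref{sec:example} explains the idea in a household block. Section \ref{sec:framework} defines the procedures, and Section \ref{sec:theory} states the results. Section \ref{sec:concl} concludes. The appendix contains the proofs.

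\section{Motivating example}\label{sec:example}

\subsection{One-asset heterogeneous household model}

Households save in one asset subject to a borrowing limit. In steady state, a household with cash on hand $b$ and productivity $\sigma$ saves $a(b,\sigma)$ at interest rate $i$. The function $a$ is continuous, with a kink where the limit binds. Productivity is a finite Markov chain with transition probabilities $\pi$. Given productivity, labor income has a continuous density $f$ with compact support. The state stays in a compact set, and its transition operator is
\[
(P\varphi)(b,\sigma)=\sum_{\sigma'}\pi(\sigma,\sigma')\int\varphi(b',\sigma')\,f\big(b'-(1+i)a(b,\sigma)\mid\sigma'\big)\,db'.
\]

Let $x_t$ collect the aggregate inputs, such as earnings and the interest rate. Let $y_t$ collect cross-sectional moments of choices, and let $\mu_t$ be the distribution carried into period $t+1$. To first order, in deviations from steady state,
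\[
\mu_t=\Lambda\mu_{t-1}+\sum_{k\ge0}D_kE_tx_{t+k},\qquad y_t=M\mu_{t-1}+\sum_{k\ge0}F_{0,k}E_tx_{t+k},
\]
where $\Lambda$ is the adjoint of $P$ on signed measures of total mass zero. The array formed by $F_{0,k}$ and $F_{j,k}=M\Lambda^{j-1}D_k$, $j\ge1$, is the fake news matrix of ABRS.

Since $a$ and $f$ are uniformly continuous, $P$ maps bounded sets of continuous functions into equicontinuous sets. By the theorems of Arzel\`a--Ascoli and Schauder, $\Lambda$ is therefore compact. For every $r>0$, its spectrum outside the disk of radius $r$ consists of finitely many eigenvalues of finite multiplicity.

\subsection{Lagged variables as instruments}

Let $w_t$ be any vector known to households at date $t$. Write $Y_m=\cov(y_m,w_0)$ and $X_m=\cov(x_m,w_0)$. Under rational expectations, for $m\ge0$,
\[
Y_m=\sum_{t=0}^m\sum_{k\ge0}F_{m-t,k}X_{t+k}+M\Lambda^m\eta,\qquad \eta=\cov(\mu_{-1},w_0).
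\]
LPT use the equation for $m=0$ with a shock, for which $\eta=0$. For any other instrument, $\eta$ is an unknown infinite-dimensional object. Taking $m$ large does not help by itself, because the wealth distribution may be more persistent than the inputs.

\subsection{Persistence as a source of identification}

Suppose that $X_m=\rho^mR$, where $\rho\in(0,1)$ is not an eigenvalue of $\Lambda$. Summing a geometric series gives, for another unknown $\tilde\eta$,
\[
Y_m=\rho^mA(\rho)R+M\Lambda^m\tilde\eta,\qquad A(z)=\sum_{k\ge0}z^k\big\{F_{0,k}+M(z-\Lambda)^{-1}D_k\big\}.
\]
The coefficient $A(\rho)R$ depends on the structural parameters but not on $\eta$. To isolate it, fix $r<\rho$ and quasi-difference with the polynomial $p$ whose zeros are the eigenvalues of $\Lambda$ larger than $r$ in modulus. What remains is $\rho^mp(\rho)A(\rho)R+O(r^m)$.

Sample covariances have errors of order $T^{-1/2}$. At the horizon where $r^m=T^{-1/2}$, we thus recover $A(\rho)R$ with an error of order $\rho^{-m}T^{-1/2}=T^{-(1-\log\rho/\log r)/2}$. Compactness allows $r$ to be as small as we like. The estimator below makes these choices automatically.

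\section{General framework}\label{sec:framework}

\subsection{Moment conditions}

We observe $\zeta_t=(y_t',x_t',w_t')'$ for $t=1,\dots,T$. The three components have dimensions $d_y,d_x,d_w$. The block is
\begin{equation}\label{eq:model}
y_t=\sum_{j\ge0}\sum_{k\ge0}F_{j,k}(\theta_0)\,x^e_{t-j,k}+e_t .
\end{equation}
Here $x^e_{t,k}$ is the average belief at date $t$ about the inputs at date $t+k$, and $e_t$ contains measurement error and omitted disturbances. Neither is observed, and $x_t$ may be measured with error. We set $F_{j,k}=0$ for $j<0$. Matrix norms are Frobenius norms, and $c,C$ denote positive constants that may change from line to line.

\begin{asn}[Block]\label{as:block}
$\Theta\subset\mathbb R^{d_\theta}$ is compact and contains $\theta_0$. For $j\ge1$, $F_{j,k}(\theta)=M(\theta)\Lambda(\theta)^{j-1}D_k(\theta)$, where $\Lambda(\theta)$ acts on a real Banach space. For some $0\le r_e<\kappa<1$:
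\begin{enumerate}
\item $M$, $\Lambda$, $\kappa^{-k}D_k$ and $\kappa^{-k}F_{0,k}$ are bounded and Lipschitz in $\theta$ in operator norm, uniformly in $k$.
\item The spectrum of $\Lambda(\theta)$ lies in $\{|z|<\kappa\}$. Its part in $\{|z|>r_e\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{enumerate}
\end{asn}

Cauchy's formula for $\Lambda^{j-1}$ on the circle $|z|=\kappa$ then gives
\begin{equation}\label{eq:decay}
\|F_{j,k}(\theta)\|\le C\kappa^{j+k},\qquad \|F_{j,k}(\theta)-F_{j,k}(\theta')\|\le C\kappa^{j+k}\|\theta-\theta'\|.
\end{equation}
We may take $r_e=0$ whenever some power of $\Lambda$ is compact. This covers Section \ref{sec:example} and all finite grids. We do not claim it for the two-asset model with a continuous state space.

\begin{asn}[Instruments]\label{as:iv}
The data, beliefs and disturbance are jointly stationary with mean zero, satisfy \eqref{eq:model}, and have $\sup_kE\|x^e_{0,k}\|^2<\infty$. For some $B<\infty$, a known $r_0\in[0,1)$, and all $k\ge0$:
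\begin{enumerate}
\item $\|\cov(x^e_{t,k},w_0)\|\le B$ for $t<0$.
\item $\|\cov(x^e_{t,k}-x_{t+k},w_0)\|\le Br_0^{t+1}$ and $\|\cov(e_t,w_0)\|\le Br_0^{t+1}$ for $t\ge0$.
\end{enumerate}
\end{asn}

Part (i) only names a bound that exists by Cauchy--Schwarz. It replaces LPT's requirement that the instrument be orthogonal to the past. Under rational expectations and independent white-noise measurement errors, part (ii) holds with $r_0=0$ for $w_t=(y_{t-1}',x_{t-1}')'$. It also holds for a purported shock that is known to agents but predictable.

A positive $r_0$ allows for measurement errors with autoregressive roots up to $r_0$. It also allows for sticky expectations, $x^e_{t,k}=(1-\phi)\sum_{i\ge0}\phi^iE_{t-i}x_{t+k}$, with any unknown $\phi\le r_0$. Distortions that never fade, such as cognitive discounting, must be built into $F$.

Let $\bar r=\max\{r_0,r_e\}$. For $m\ge0$, define
\[
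[\cJ(\theta)X]_m=\sum_{t=0}^m\sum_{k\ge0}F_{m-t,k}(\theta)X_{t+k},\qquad g(\theta)=Y-\cJ(\theta)X.
\]
The operator $\cJ(\theta)$ is the sequence-space Jacobian. For an array $\nu$ with entries $\nu_{t,k}\in\mathbb R^{d_x\times d_w}$ ($t\in\mathbb Z$, $k\ge0$) and $\nu_m\in\mathbb R^{d_y\times d_w}$ ($m\ge0$), define
\[
[\cN(\theta)\nu]_m=\sum_{t\le m}\sum_{k\ge0}r_0^{(t+1)_+}F_{m-t,k}(\theta)\nu_{t,k}+r_0^{m+1}\nu_m,
\]
where $(\cdot)_+$ is the positive part and $0^0=1$. Taking covariances of \eqref{eq:model} with $w_0$ yields our moment conditions:
\begin{equation}\label{eq:moment}
g(\theta_0)=\cN(\theta_0)\nu^0\quad\text{for some array $\nu^0$ with }\|\nu^0\|_\infty\le B.
\end{equation}
The entries of $\nu^0$ are the covariances in Assumption \ref{as:iv}, divided by $r_0^{t+1}$ for $t\ge0$ (and set to zero there if $r_0=0$).

\subsection{Estimator}

Let $H=\lceil(\log T)^2\rceil$ and $\widehat Y_m=T^{-1}\sum_{t=1}^{T-m}y_{t+m}w_t'$, and define $\widehat X_m$ in the same way. Stack the sample moments
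\[
\widehat g_m(\theta)=\widehat Y_m-\sum_{t=0}^m\sum_{k<H}F_{m-t,k}(\theta)\widehat X_{t+k},\qquad 0\le m<H,
\]
into an $Hd_y\times d_w$ matrix $\widehat g(\theta)$. Let $V(\theta)$ be the $Hd_y\times Hd_y$ matrix with blocks
\[
V_{m,m'}(\theta)=\sum_{t\le \min\{m,m'\}}\sum_{k\ge0}r_0^{2(t+1)_+}F_{m-t,k}(\theta)F_{m'-t,k}(\theta)'+r_0^{2(m+1)}\1\{m=m'\}I.
\]

\begin{defn}[Estimator]
The estimator $\widehat\theta$ minimizes over $\Theta$ the objective function
\[
\widehat Q(\theta)=T\tr\big\{\widehat g(\theta)'\,[I+TV(\theta)]^{-1}\,\widehat g(\theta)\big\}.
\]
\end{defn}

Only the fake news matrix and $r_0$ are needed. The researcher does not have to know $r_e$, $B$, or the dynamics of $x_t$. By the usual ridge regression identity,
\begin{equation}\label{eq:ridge}
\widehat Q(\theta)=\min_\nu\Big\{T\sum_{m<H}\|\widehat g_m(\theta)-[\cN(\theta)\nu]_m\|^2+\|\nu\|_2^2\Big\}.
\end{equation}
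The estimator therefore discounts any misfit that the unobserved past could explain.

\subsection{Inference}\label{sec:inference}

Our confidence set is $\cC_T=\{\theta\in\Theta:\widehat Q(\theta)\le H^3\}$. An empty set rejects the block. This set is deliberately conservative, so we also give a test with exact asymptotic size, in the style of Stock and Wright (2000).

To test a value $\theta$, fix $r\in(\bar r,1)$. Let $p_\theta$ be the monic polynomial whose zeros are the eigenvalues of $\Lambda(\theta)$ with modulus above $r$, counted with algebraic multiplicity. Let $\sS$ be the lead operator, $(\sS u)_m=u_{m+1}$. Given a lag $\ell$ and an integer $q\ge1$, stack the matrices $[p_\theta(\sS)\widehat g(\theta)]_m$ for $\ell\le m<\ell+q$, and vectorize the result to get $\widehat v$. Define
\[
u_t=p_\theta(\sS)\Big\{y_t-\sum_{j,k\ge0}F_{j,k}(\theta)x_{t-j+k}\Big\},\qquad U_t=(u_t',\dots,u_{t+q-1}')',
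\]
\[
\Omega=\sum_{h\in\mathbb Z}\cov(w_h,w_0)\otimes\cov(U_h,U_0).
\]
Let $\widehat\Omega$ replace the autocovariances of $\zeta_t$ in this formula by sample autocovariances, keeping the terms with $|h|,j,k<H$. The test statistic is $\widehat\Upsilon(\theta)=T\,\widehat v'\widehat\Omega^{-1}\widehat v$.

\section{Theoretical results}\label{sec:theory}

\subsection{Main assumptions}

\begin{asn}[Data]\label{as:data}
$\zeta_t$ is strictly stationary with finite fourth moments. Its joint cumulants of orders two and four are absolutely summable, with sums at most $B$.
\end{asn}

This is the condition used by LPT. The next one takes the place of instrument relevance.

\begin{asn}[Roots]\label{as:roots}
There are distinct $\rho_1,\dots,\rho_n\in\mathbb C$ in the open unit disk, matrices $R_1,\dots,R_n$, and $s\ge0$ such that $\rho\equiv\min_i|\rho_i|>\max\{\bar r,s\}$ and
\[
\Big\|X_m-\sum_{i=1}^n\rho_i^mR_i\Big\|\le Bs^m,\qquad m\ge0.
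\]
\end{asn}

The assumption restricts only the leading terms of the covariances between inputs and instruments. For example, if $\bar r=0$, it covers every finite-dimensional state-space process with distinct roots, as long as a nonzero root appears in $X$. The roots may come from exogenous shocks or from equilibrium feedback. They need not be more persistent than the slow modes of the block.

\subsection{Identification}

For $r_e<|z|\le1$, define the transfer function
\[
A(z;\theta)=\sum_{k\ge0}z^k\big\{F_{0,k}(\theta)+M(\theta)(z-\Lambda(\theta))^{-1}D_k(\theta)\big\}.
\]
It is meromorphic in $z$. On the unit circle it equals $\sum_{j,k}F_{j,k}(\theta)z^{k-j}$, the response of the block to a perfectly foreseen cycle in its inputs. Let $n_i(\theta)\ge0$ be the algebraic multiplicity of $\rho_i$ as an eigenvalue of $\Lambda(\theta)$, and let $\mathcal I=\{i:n_i(\theta_0)=0\}$.

\begin{asn}[Identification]\label{as:id}
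\leavevmode
\begin{enumerate}
\item For each $\theta\ne\theta_0$, some $i\in\mathcal I$ has
$\lim_{z\to\rho_i}(z-\rho_i)^{n_i(\theta)}\{A(z;\theta)-A(z;\theta_0)\}R_i\ne0$.
\item For all $\theta,\theta'$ near $\theta_0$, $\max_{i\in\mathcal I}\|\{A(\rho_i;\theta)-A(\rho_i;\theta')\}R_i\|\ge c\|\theta-\theta'\|$.
\end{enumerate}
\end{asn}

Unless a root coincides with an eigenvalue, part (i) says that the matrices $A(\rho_i;\theta)R_i$ determine $\theta$. Part (ii) follows from continuous differentiability and the usual rank condition. A root with $R_i\neq0$ supplies at least $d_y$ equations, as one shock does in LPT. The next result shows that a few roots almost always suffice.

\begin{prop}[Generic identification]\label{prop:generic}
Let Assumption \ref{as:block} hold with $\theta_0$ in the interior of $\Theta$. Let $A(z;\cdot)$ be continuously differentiable near $\theta_0$ whenever $z$ is not an eigenvalue of $\Lambda(\theta_0)$. Suppose that $A(\cdot;\theta)\not\equiv A(\cdot;\theta_0)$ for all $\theta\ne\theta_0$, and that no directional derivative $\partial_vA(\cdot;\theta_0)$ with $v\ne0$ vanishes identically. If $n>d_\theta$, then Assumption \ref{as:id} holds for Lebesgue almost every $(\rho_i,R_i)_{i\le n}\in((\bar r,1)\times\mathbb R^{d_x\times d_w})^n$.
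\end{prop}

\subsection{Consistency and rate of convergence}

We can now state the main result. An \emph{economy} is a joint law for the data, beliefs and disturbance, together with a true parameter.

\begin{thm}[Estimation without shocks]\label{thm:rate}
Let Assumptions \ref{as:block}--\ref{as:data} hold.
\begin{enumerate}
\item $\cC_T$ contains the true parameter with probability tending to one, uniformly over all economies that satisfy Assumptions \ref{as:iv} and \ref{as:data} with a given $B$.
\item Let Assumptions \ref{as:roots} and \ref{as:id} hold as well, and define $\alpha$ by \eqref{eq:alpha}. For every $\varepsilon>0$, with probability tending to one,
\[
\widehat\theta\in\cC_T\subset\big\{\theta:\|\theta-\theta_0\|\le T^{-\alpha/2+\varepsilon}\big\}.
\]
Moreover, there is a neighborhood of $\theta_0$ with the following property. The convergence, with the true parameter in place of $\theta_0$, is uniform over economies that have their parameter in this neighborhood and satisfy Assumptions \ref{as:iv}--\ref{as:roots} with the same $B,s,\rho_i,R_i$.
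\end{enumerate}
\end{thm}

Together, the two parts imply that $\theta_0$ is point identified. The loss $1-\alpha$ is the half-life of $\bar r$ divided by the half-life of $\rho$. For instance, suppose that $r_e=0$, that predictable errors halve each quarter, and that $\rho=0.95$. Then $\alpha\approx0.93$.

\begin{prop}[Chi-squared test]\label{prop:test}
Let Assumptions \ref{as:block}--\ref{as:data} hold, and let the cumulants of $\zeta_t$ of every order be absolutely summable. Fix $\theta\in\Theta$ and an $r\in(\bar r,1)$ that is not the modulus of an eigenvalue of $\Lambda(\theta)$ or $\Lambda(\theta_0)$. Suppose that $\Omega$ is nonsingular, $\ell=O(\log T)$, and $\sqrt T\,r^\ell\to0$.
\begin{enumerate}
\item If $\theta=\theta_0$, then $\widehat\Upsilon(\theta)\overset{d}{\to}\chi^2_{qd_yd_w}$.
\item If $\theta\ne\theta_0$, Assumptions \ref{as:roots} and \ref{as:id} hold, $q\ge n+\deg p_{\theta_0}$, and $\sqrt T\rho^\ell\to\infty$, then $\widehat\Upsilon(\theta)\overset{p}{\to}\infty$.
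\end{enumerate}
\end{prop}

\subsection{Lower bounds}

We now ask whether any other method could do better. Call an economy a \emph{benchmark} if it has parameter $\theta_0$ and the following form.
\begin{itemize}
\item Agents observe a finite vector of i.i.d.\ standard normal shocks $\epsilon_t$.
\item The true inputs $x^*_t$ and instruments $w^*_t$ are moving averages of current and past shocks, with absolutely summable coefficients.
\item Beliefs are rational, so $x^e_{t,k}=E_tx^*_{t+k}$.
\item The data are the true outputs, inputs and instruments plus independent i.i.d.\ $N(0,I)$ noise.
\end{itemize}

Say that $\theta_0$ is \emph{unresolved at scale} $\delta_T\to0$ if, for all large $T$, there is a second economy with three properties. It has rational expectations, has the same $X$, and satisfies Assumptions \ref{as:iv} and \ref{as:data} with $B$ independent of $T$. Its parameter is at distance $\delta_T$ from $\theta_0$. And the law of its $T$ observations is within total variation distance $1/4$ of the benchmark's.

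In that case every estimator errs by at least $\delta_T/2$ with probability at least $3/8$ in one of the two economies. The second economy belongs to the class over which Theorem \ref{thm:rate} is uniform. As in LPT, this class leaves the autocorrelation of measurement errors unrestricted when those errors are uncorrelated with the instruments.

\begin{defn}[Exact Euler equation]
The block has an exact Euler equation if there is a nonzero $\lambda\in\ell^2(\mathbb Z;\mathbb R^{d_y})$ such that $\sum_{j\ge0}\lambda_{t+j}'F_{j,k}(\theta_0)=0$ for all $t\le-1$ and $k\ge1$.
\end{defn}

To interpret this, take rational expectations and error-free data. The filtered residual $\sum_m\lambda_m'(y_m-\sum_{j,k}F_{j,k}x_{m-j+k})$ is a combination of forecast errors. The condition says that no error in a forecast made before date $0$ appears in it. The residual is then orthogonal to all date-$0$ information, as in Hansen and Singleton (1982).

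\begin{thm}[Lower bounds]\label{thm:lower}
Let Assumption \ref{as:block} hold with $\theta_0$ in the interior of $\Theta$.
\begin{enumerate}
\item Let $r_0=0$, and suppose that the block has no exact Euler equation. In every benchmark, $\theta_0$ is unresolved at scale $LT^{-1/2}$ for every $L>0$.
\item Let $r_0=0$, and consider the sticky-information block
\[
F_{j,k}(\theta)=\theta(1-\phi)\phi^k\1\{j=k\},\qquad \phi\in(0,1),\quad\theta_0=1.
\]
Take the scalar benchmark $x^*_t=\rho x^*_{t-1}+\epsilon_t$, $w^*_t=\epsilon_t$, with $\rho\in(0,1)$. If $\rho>\phi$, then $\theta_0$ is unresolved at a scale of exact order $T^{-(1-\log\rho/\log\phi)/2}$. If $\rho<\phi$, then every $\theta$ near $\theta_0$ is observationally equivalent to $\theta_0$.
\item Let $r_0>0$, and let the block be arbitrary. Take the benchmark $x^*_t=\rho x^*_{t-1}+R\epsilon_t$, $w^*_t=\epsilon_t$, with $\max\{\kappa,r_0\}<\rho<1$. Then $\theta_0$ is unresolved at a scale of exact order $T^{-(1-\log\rho/\log r_0)/2}$.
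\end{enumerate}
\end{thm}

Part (iii) matches Theorem \ref{thm:rate} for every block with $r_e\le r_0$ that the root $\rho$ identifies. The two examples below show that part (ii) also matches it, and that part (i) can apply when $\alpha=1$.

\begin{exm}[Sticky information]
The block in part (ii) is that of Mankiw and Reis (2002). It satisfies Assumption \ref{as:block} for every $r_e\in(\phi,1)$. To see this, let $\mathbf e_1,\mathbf e_2,\dots$ be the standard basis of $\ell^2$. Let $\Lambda$ be $r_e$ times the left shift, let $M$ read the first coordinate, and set $D_0=0$ and $D_k=\theta(1-\phi)\phi^kr_e^{1-k}\mathbf e_k$. Since $A(z;\theta)=\theta$, Assumptions \ref{as:roots} and \ref{as:id} hold if $\rho>r_e$.

The estimator does not depend on $r_e$. Letting $r_e\downarrow\phi$ therefore shows that it attains the exponent in part (ii). In this benchmark $w_t$ is in fact a shock, so the bound measures the value of \emph{knowing} that it is one.
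\end{exm}

\begin{exm}[Heterogeneous price stickiness]
Consider Calvo pricing in countably many sectors, in the spirit of Carvalho (2006). The sectors have weights $\pi_h>0$ and non-adjustment probabilities $1>\phi_1>\phi_2>\cdots\to0$, and firms discount at $\beta\in(0,1)$. The map from nominal marginal cost to the price level has
\[
F_{j,k}=\beta^k\sum_hc_h\phi_h^{j+k},\qquad c_h=\pi_h(1-\phi_h)(1-\beta\phi_h).
\]
The operator $\Lambda=\mathrm{diag}(\phi_h)$ is compact, so $r_e=0$.

This block has no exact Euler equation. Suppose that $\lambda$ satisfied the definition, and let $\lambda^{(t)}(z)=\sum_{j\ge0}\lambda_{t+j}z^j$ for $t\le-1$. Then $\sum_hc_h\lambda^{(t)}(\phi_h)\phi_h^k=0$ for all $k\ge1$. Letting $k\to\infty$ shows, one sector at a time, that $\lambda^{(t)}(\phi_h)=0$ for all $h$. Since $\lambda^{(t)}$ is analytic in the unit disk, it vanishes identically, and so $\lambda=0$. Whenever Assumptions \ref{as:roots} and \ref{as:id} hold with $r_0=0$, the rate $T^{-1/2+o(1)}$ is thus attainable, while $T^{-1/2}$ is not.
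\end{exm}

\section{Conclusion}\label{sec:concl}

A block of an HA model can be estimated from ordinary lagged instruments, even if it has no Euler equation and even if agents are slow to learn. What is required is that the inputs be more persistent than the predictable errors and the essential spectrum of the block, and the ratio of the two half-lives determines the optimal rate. When expectations are rational and the transition operator is compact, identified shocks improve the rate by less than any power of $T$. How much they are worth in samples of macroeconomic length is a quantitative question that we leave open.

\appendix
\section{Proofs}

\subsection{Quasi-differencing}

Call $(r,K)$ \emph{regular} if $r\in(\bar r,1)$, $K\subset\Theta$ is compact, and the circle $|z|=r$ misses the spectrum of $\Lambda(\theta)$ for all $\theta\in K$. By Assumption \ref{as:block}, for any given $\theta$ and all but countably many $r$, some compact neighborhood $K$ of $\theta$ makes $(r,K)$ regular.

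For regular $(r,K)$, the resolvent $(z-\Lambda(\theta))^{-1}$ is bounded on the circle, uniformly over $K$. By the resolvent identity, it is also Lipschitz in $\theta$. So is the Riesz projection
\[
\Pi(\theta)=I-\frac1{2\pi\mathrm i}\oint_{|z|=r}(z-\Lambda(\theta))^{-1}dz,
\]
whose rank is finite and locally constant (Kato, 1976, Sections III.6 and IV.3).

Let $p_\theta$ be the characteristic polynomial of $\Lambda(\theta)$ on the range of $\Pi(\theta)$, as in Section \ref{sec:inference}. Its degree and coefficients are bounded on $K$. The coefficients are locally Lipschitz in $\theta$, because they are polynomials in the traces of $\Lambda(\theta)^j\Pi(\theta)$. For a polynomial $p(z)=\sum_lp_lz^l$, put $F^p_{j,k}=\sum_lp_lF_{j+l,k}$. This is zero for $j<-\deg p$.

\begin{lem}[Filtered block]\label{lem:filter}
Let Assumption \ref{as:block} hold, let $(r,K)$ be regular, and let $\theta,\theta'\in K$. Put $p=p_\theta p_{\theta'}$; if $\theta=\theta'$, we also allow $p=p_\theta$. With $C$ independent of $\theta,\theta'$,
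\begin{gather}
\|F^p_{j,k}(\theta)\|\le Cr^j\kappa^k,\qquad \|F^p_{j,k}(\theta)-F^p_{j,k}(\theta')\|\le Cr^j\kappa^k\|\theta-\theta'\|,\label{eq:Fp}\\
\sum_{j,k}F^p_{j,k}(\theta)z^{k-j}=p(z)A(z;\theta)\qquad(r<|z|\le1),\label{eq:pA}\\
\big\|[p(\sS)\cN(\theta)\nu]_m\big\|\le C\|\nu\|_\infty r^m\qquad(m\ge0).\label{eq:pN}
\end{gather}
\end{lem}

\begin{proof}
The order of a pole of the resolvent is at most the algebraic multiplicity of the eigenvalue. Hence $p(z)(z-\Lambda(\vartheta))^{-1}$ is analytic on $|z|\ge r$ for $\vartheta\in\{\theta,\theta'\}$. For $j\ge1$, shrinking the contour in Cauchy's formula gives
\[
F^p_{j,k}(\vartheta)=\frac1{2\pi\mathrm i}\oint_{|z|=r}p(z)z^{j-1}M(\vartheta)(z-\Lambda(\vartheta))^{-1}D_k(\vartheta)\,dz.
\]
This proves \eqref{eq:Fp} for $j\ge1$. The boundedly many remaining values of $j$ are covered by \eqref{eq:decay}. Identity \eqref{eq:pA} holds on the unit circle by rearrangement, and it extends by analytic continuation. Finally,
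\[
[p(\sS)\cN(\theta)\nu]_m=\sum_{t\le m+\deg p}\sum_{k\ge0}r_0^{(t+1)_+}F^p_{m-t,k}(\theta)\nu_{t,k}+\sum_lp_lr_0^{m+l+1}\nu_{m+l}.
\]
Its norm is at most $C\|\nu\|_\infty r^m\{\sum_{t<0}r^{-t}+\sum_{t\ge0}(r_0/r)^t+1\}$. Since $r_0<r<1$, this gives \eqref{eq:pN}.
\end{proof}

For $r<\rho$ and $p=p_\theta p_{\theta'}$, let $\Delta_{j,k}=F^p_{j,k}(\theta')-F^p_{j,k}(\theta)$. Define
\begin{equation}\label{eq:Psi}
\Psi_i(\theta,\theta')=\sum_{j,k}\Delta_{j,k}\rho_i^{k-j}R_i=\lim_{z\to\rho_i}p(z)\{A(z;\theta')-A(z;\theta)\}R_i,
\end{equation}
where the second equality is \eqref{eq:pA}. By \eqref{eq:Fp}, the series converges uniformly, so $\Psi_i$ is continuous on $K\times K$.

\begin{lem}[Signal]\label{lem:signal}
Let Assumptions \ref{as:block} and \ref{as:roots} hold, let $(r,K)$ be regular with $r<\rho$, and fix $\bar s\in(\max\{r,s\},\rho)$. For all $\theta,\theta'\in K$ and $\ell\ge0$, with $p=p_\theta p_{\theta'}$,
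\[
\max_{\ell\le m<\ell+n}\big\|[p(\sS)\{\cJ(\theta')-\cJ(\theta)\}X]_m\big\|\ \ge\ c\rho^\ell\max_i\|\Psi_i(\theta,\theta')\|-C\bar s^{\,\ell}\|\theta-\theta'\|.
\]
\end{lem}

\begin{proof}
The $m$-th term on the left is $\sum_{j\le m}\sum_k\Delta_{j,k}X_{m-j+k}$. Insert the expansion in Assumption \ref{as:roots} and use \eqref{eq:Fp}. The root $\rho_i$ contributes $\rho_i^m\Psi_i$, minus the terms with $j>m$. Those terms have norm at most
\[
C\|\theta-\theta'\|\,|\rho_i|^m\sum_{j>m}(r/|\rho_i|)^j\le C\|\theta-\theta'\|r^m.
\]
The remainder in the expansion contributes at most $C\|\theta-\theta'\|\sum_{-\deg p\le j\le m}r^js^{m-j}$, which is at most $C\|\theta-\theta'\|\bar s^{\,m}$.

The Vandermonde matrix $(\rho_i^l)_{0\le l<n,\,i\le n}$ is invertible. Therefore
\[
\max_{0\le l<n}\Big\|\sum_i\rho_i^{\ell+l}\Psi_i\Big\|\ge c\max_i\|\rho_i^\ell\Psi_i\|\ge c\rho^\ell\max_i\|\Psi_i\|.\qedhere
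\]
\end{proof}

\subsection{Consistency and rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $\theta'$ for the true parameter. The constants below are uniform over the stated classes of economies.

\medskip\noindent\emph{(a) Sampling error.}
Under Assumption \ref{as:data}, every sample autocovariance at a lag of order at most $H$ has variance $O(1/T)$ and bias $O(H/T)$. Put
\[
\xi_m=\|\widehat Y_m-Y_m\|+C\sum_{t=0}^m\sum_{k<H}\kappa^{m-t+k}\|\widehat X_{t+k}-X_{t+k}\|+C\kappa^H.
\]
By \eqref{eq:decay}, $\sup_\theta\|\widehat g_m(\theta)-g_m(\theta)\|\le\xi_m$. By Minkowski's inequality, $E\xi_m^2\le C/T$ for $m<H$. Hence the event $\mathcal E=\{\max_{m<H}\xi_m\le H^{3/2}T^{-1/2}\}$ has probability at least $1-C/H^2$.

\medskip\noindent\emph{(b) Coverage.}
Take $\nu^0$ from \eqref{eq:moment}, and set to zero all entries with $|t|\ge H$, $k\ge H$ or $m\ge H$. The resulting array has squared $\ell^2$ norm at most $CH^2$. The truncation changes $[\cN(\theta')\nu^0]_m$ by at most $C\kappa^H$ for $m<H$. Using this array in \eqref{eq:ridge} gives
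\[
E\widehat Q(\theta')\le CH+CTH\kappa^{2H}+CH^2\le CH^2.
\]
So $\Pr(\theta'\notin\cC_T)\le C/H$, which proves part (i). Whenever $\theta'\in\cC_T$, we also have $\widehat\theta\in\cC_T$.

\medskip\noindent\emph{(c) Separation.}
Fix $r\in(\bar r,\rho)$. For each $\theta^*\in\Theta$, choose $r^*\in(\bar r,r)$ and compact neighborhoods $K$ of $\theta^*$ and $K'$ of $\theta_0$ such that $(r^*,K\cup K')$ is regular. We claim that, after shrinking $K$ and $K'$,
\begin{equation}\label{eq:sep}
\max_i\|\Psi_i(\theta,\theta')\|\ge c\|\theta-\theta'\|\qquad\text{on }K\times K'.
\end{equation}
If $\theta^*=\theta_0$, then $|p_\theta(\rho_i)p_{\theta'}(\rho_i)|$ is bounded away from zero for $i\in\mathcal I$, by continuity. The claim then follows from \eqref{eq:Psi} and Assumption \ref{as:id}(ii).

If $\theta^*\ne\theta_0$, then for $i\in\mathcal I$ the polynomial $p_{\theta^*}p_{\theta_0}$ has a zero of order exactly $n_i(\theta^*)$ at $\rho_i$. Assumption \ref{as:id}(i) thus gives $\Psi_i(\theta^*,\theta_0)\ne0$ for some $i$. The claim follows because $\Psi_i$ is continuous and $\Theta$ is bounded.

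Finitely many of the sets $K$ cover $\Theta$. Let $\mathcal U$ be the intersection of the corresponding sets $K'$. Combine \eqref{eq:sep} with Lemma \ref{lem:signal}, and use $\bar s<\rho$. We obtain an $\ell_0$ such that, for all $\theta\in\Theta$, $\theta'\in\mathcal U$ and $\ell\ge\ell_0$,
\begin{equation}\label{eq:lowersignal}
\max_{\ell\le m<\ell+n}\big\|[p(\sS)\{\cJ(\theta')-\cJ(\theta)\}X]_m\big\|\ge c\rho^\ell\|\theta-\theta'\|.
\end{equation}
Here $p=p_\theta p_{\theta'}$ has bounded degree and coefficients. It satisfies \eqref{eq:pN}, with the present $r$, at both $\theta$ and $\theta'$.

\medskip\noindent\emph{(d) Conclusion.}
On $\mathcal E$, let $\theta\in\cC_T$. By \eqref{eq:ridge}, there is an array $\nu$ with $\|\nu\|_\infty\le H^{3/2}$ and
\[
\max_{m<H}\|g_m(\theta)-[\cN(\theta)\nu]_m\|\le2H^{3/2}T^{-1/2}.
\]
By \eqref{eq:moment},
\[
\{\cJ(\theta')-\cJ(\theta)\}X=g(\theta)-g(\theta')=\{g(\theta)-\cN(\theta)\nu\}+\cN(\theta)\nu-\cN(\theta')\nu^0.
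\]
Take $\ell=\lceil\log T/(2\log(1/r))\rceil$. For large $T$ we have $\ell\ge\ell_0$ and $\ell+n+\deg p\le H$. Apply $p(\sS)$ to the last display, and use \eqref{eq:lowersignal} on the left and \eqref{eq:pN} on the right:
\[
c\rho^\ell\|\theta-\theta'\|\le CH^{3/2}\big(T^{-1/2}+r^\ell\big)\le CH^{3/2}T^{-1/2}.
\]
Since $\rho^{-\ell}\le CT^{\log\rho/(2\log r)}$, it follows that
\[
\|\theta-\theta'\|\le C(\log T)^3\,T^{-(1-\log\rho/\log r)/2}.
\]
Choosing $r$ close enough to $\bar r$ proves part (ii).
\end{proof}

\subsection{Identification and inference}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Write $o=(z,R)\in(\bar r,1)\times\mathbb R^{d_x\times d_w}$ and $o_i=(\rho_i,R_i)$, and let $d=1+d_xd_w$. We discard the null set on which some $\rho_i$ is an eigenvalue of $\Lambda(\theta_0)$.

\medskip\noindent\emph{(a) Local condition.}
By Vitali's theorem, $\partial_vA(\cdot;\theta_0)$ is analytic away from the eigenvalues. So for each $v\ne0$, $\partial_vA(z;\theta_0)R\ne0$ for almost every $o$. Consider the subspace of directions $v$ with $\partial_vA(\rho_i;\theta_0)R_i=0$ for all $i\le l$. Unless it is trivial, almost every $o_{l+1}$ lowers its dimension. By Fubini's theorem, it is trivial for $l=d_\theta$ and almost every $(o_i)$. Continuous differentiability then gives Assumption \ref{as:id}(ii).

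\medskip\noindent\emph{(b) Global condition.}
By countability, it suffices to consider roots in $(r,1)$ for a fixed $r\in(\bar r,1)$. It also suffices to consider $\theta$ in a compact set $K\not\ni\theta_0$ such that $(r^*,K\cup\{\theta_0\})$ is regular for some $r^*<r$. Define
\[
f_\theta(o)=\big\|p_\theta(z)p_{\theta_0}(z)\{A(z;\theta)-A(z;\theta_0)\}R\big\|^2.
\]
By \eqref{eq:pA}, $f_\theta$ is real analytic on $(r,1)\times\mathbb R^{d_x\times d_w}$. By hypothesis, it is not identically zero. Each of its derivatives in $o$ is locally Lipschitz in $(\theta,o)$, by Cauchy's estimates and the Lipschitz dependence of $p_\theta$ and the resolvent on $\theta$. Assumption \ref{as:id}(i) fails at $\theta$ exactly when $f_\theta(o_i)=0$ for all $i$.

At any zero of $f_\theta$, analyticity gives a multi-index $\mathbf b$ and a coordinate $l$ such that $\partial^{\mathbf b}f_\theta=0$ and $\partial_l\partial^{\mathbf b}f_\theta\ne0$. Near that point, the mean value theorem shows that on the set $\{\partial^{\mathbf b}f_\theta(o)=0\}$, coordinate $l$ of $o$ is a Lipschitz function of $\theta$ and the other $d-1$ coordinates. Countably many such pieces cover $\{(\theta,o):f_\theta(o)=0\}$.

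The set of $(o_1,\dots,o_n)\in\mathbb R^{nd}$ at which identification fails is therefore covered by countably many Lipschitz images of subsets of $\mathbb R^{d_\theta+n(d-1)}$. Since $d_\theta+n(d-1)<nd$, it is a null set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $v$ be defined like $\widehat v$, with $g$ in place of $\widehat g$. We first show that $\sqrt T(\widehat v-v)\overset{d}{\to}N(0,\Omega)$, whether or not $\theta=\theta_0$.

Let $Z_T(a)$ be $\sqrt T$ times the estimation error in the sample covariance between $\zeta_{t+\ell+a}$ and $w_t$. Note that $\ell\to\infty$. We use the product theorem for cumulants (Brillinger, 1981, Theorem 2.3.2). It states that a joint cumulant of products is the sum, over the indecomposable partitions of the factors, of the products of the cumulants of the blocks.

In an indecomposable partition, the time differences within blocks determine all the summation dates up to a common shift. Summability therefore makes each joint cumulant of order $k\ge3$ of the $Z_T(a)$ equal to $O(T^{1-k/2})$, uniformly in the lags. For $k=2$, and arbitrary scalar components, the covariance of $Z_T(a)$ and $Z_T(a')$ is $o(1)$ plus
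\begin{multline*}
\sum_h\big\{\cov(\zeta_{a+h},\zeta_{a'})\cov(w_h,w_0)+\cov(\zeta_{\ell+a+h},w_0)\cov(w_h,\zeta_{\ell+a'})\\
+\mathrm{cum}(\zeta_{\ell+a+h},w_h,\zeta_{\ell+a'},w_0)\big\}.
\end{multline*}
The second and third sums vanish as $\ell\to\infty$, by summability. Hence any finite collection of the $Z_T(a)$ is asymptotically normal, with covariances given by the first sum.

Up to an $o(1)$ term, $\sqrt T(\widehat v-v)$ is obtained by applying to $Z_T(\cdot)$ the absolutely summable filter that defines $U_t$. The only coefficients omitted have $j>\ell$ or $k\ge H$. The $Z_T(a)$ that appear are bounded in $L^2$, uniformly in $a$. Truncating the filter at a fixed order thus changes the result by an arbitrarily small amount in $L^2$, and the limit $N(0,\Omega)$ follows. The same $L^2$ bound on sample autocovariances gives $\widehat\Omega-\Omega=O_p(HT^{-1/2})+o(1)$.

If $\theta=\theta_0$, then \eqref{eq:moment} and \eqref{eq:pN} give $\sqrt T\|v\|\le C\sqrt Tr^\ell\to0$. This proves part (i).

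In part (ii), the conditions on $\ell$ imply $r<\rho$. Take $K=\{\theta,\theta_0\}$ and $p=p_\theta p_{\theta_0}$. Since $q\ge n+\deg p_{\theta_0}$, the terms $[p(\sS)g(\theta)]_m$ for $\ell\le m<\ell+n$ are fixed linear combinations of the entries of $v$. Also, $g(\theta)=\{\cJ(\theta_0)-\cJ(\theta)\}X+\cN(\theta_0)\nu^0$. Lemma \ref{lem:signal}, \eqref{eq:pN} and Assumption \ref{as:id}(i) now give $\|v\|\ge c\rho^\ell$ for large $\ell$. Hence $\sqrt T\|v\|\to\infty$.
\end{proof}

\subsection{Lower bounds}

We write the proofs for one instrument. With several, the same construction is applied to each column, using independent auxiliary shocks.

Fix a benchmark. For $m\in\mathbb Z$, define
\[
Y_m(\theta)=\sum_{j,k}F_{j,k}(\theta)G_{m-j,k},\qquad G_{t,k}=\cov(E_tx^*_{t+k},w^*_0).
\]
In this subsection, $\nu=(\nu_{\tau,k})$ denotes an array of vectors in $\mathbb R^{d_x}$ indexed by $\tau\le-1$ and $k\ge1$. Put $[\cF(\theta)\nu]_m=\sum_{\tau,k}F_{m-\tau,k}(\theta)\nu_{\tau,k}$ for $m\in\mathbb Z$. Let $\gamma=(\gamma_m)$ be a sequence in $\mathbb R^{d_y}$ that vanishes for $m<0$.

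\begin{lem}[Nearby economies]\label{lem:nearby}
There is a $c_0>0$ with the following property. If $\|\theta-\theta_0\|+\|\nu\|_1+\|\gamma\|_1\le c_0$, there is a Gaussian economy with parameter $\theta$ in which $\cov(x^e_{t,k}-x_{t+k},w_0)=0$ and $\cov(e_t,w_0)=\gamma_t$ for $t\ge0$, and beliefs are rational. Its data have the same autocovariances as the benchmark, except that the sequence $\cov(y_m,w_0)$, $m\in\mathbb Z$, is changed by
\[
\mathbf d=Y(\theta)-Y(\theta_0)+\cF(\theta)\nu+\gamma.
\]
If $T\|\mathbf d\|_2^2\le1/8$, the laws of $T$ observations are within total variation distance $1/4$.
\end{lem}

\begin{proof}
For each $(\tau,k)$ with $\nu_{\tau,k}\ne0$, let agents observe two further independent standard normal white noises, $\epsilon^{\tau,k}$ and $\tilde\epsilon^{\tau,k}$. Put
\[
x^1_t=\sum_{\tau,k}\frac{\nu_{\tau,k}}{\|\nu_{\tau,k}\|^{1/2}}\big(\epsilon^{\tau,k}_{t-k}+\tilde\epsilon^{\tau,k}_{t-k+1}\big),\qquad
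w^1_t=\sum_{\tau,k}\|\nu_{\tau,k}\|^{1/2}\big(\epsilon^{\tau,k}_{t+\tau}-\tilde\epsilon^{\tau,k}_{t+\tau+1}\big).
\]
Both are white noise, both are known at date $t$, and $\var(w^1_t)=2\|\nu\|_1$. Each pair consists of two news shocks. One is announced a period before the other, and they enter the instrument with opposite signs. For $h\ge0$, the pair $(\tau,k)$ contributes
\[
\nu_{\tau,k}\,\1\{t+h=\tau+k\}\big(\1\{h\le k\}-\1\{h\le k-1\}\big)=\nu_{\tau,k}\,\1\{(t,h)=(\tau,k)\}
\]
to $\cov(E_tx^1_{t+h},w^1_0)$. The case $h=0$ shows that $x^1$ and $w^1$ are uncorrelated at all leads and lags.

Let the true inputs be $x^*+x^1$, and let beliefs about them be rational. Let the instrument be $w=w^*+w^1+\upsilon$, where $\upsilon_t$ is independent i.i.d.\ $N(0,1-2\|\nu\|_1)$ noise. Include the term $\sum_m\gamma_m\upsilon_{t-m}/\var(\upsilon_0)$ in $e_t$. The autocovariances of $w$ and its covariances with $x$ are then as in the benchmark, and $\cov(y_m,w_0)$ changes by $\mathbf d_m$.

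It remains to restore the spectral density of $(y,x)$. By \eqref{eq:decay}, the changes so far move the spectral density of its noise-free part by at most $Cc_0$, uniformly over frequencies. Subtract this change from the spectral density $I/(2\pi)$ of the benchmark measurement errors in $(y,x)$. For small $c_0$ the result is positive definite. We use independent Gaussian errors with this spectral density.

Let $\Sigma_0$ and $\Sigma_1$ be the covariance matrices of the $T$ observations in the two economies. Then $\Sigma_0\ge I$ and $\|\Sigma_1-\Sigma_0\|^2\le2T\|\mathbf d\|_2^2\le1/4$. The eigenvalues $\omega_i$ of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$ therefore satisfy $\sum_i\omega_i^2\le1/4$. The Kullback--Leibler divergence is
\[
\tfrac12\sum_i\{\omega_i-\log(1+\omega_i)\}\le\tfrac12\sum_i\omega_i^2\le\tfrac18.
\]
By Pinsker's inequality, the total variation distance is at most $\sqrt{1/16}=1/4$.
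\end{proof}

These economies have uniformly bounded belief variances and $\|\mathbf d\|_1\le Cc_0$. They therefore satisfy Assumptions \ref{as:iv} and \ref{as:data} with a common $B$, provided that $\|\gamma_m\|\le Cr_0^{m+1}$ for all $m\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In each part, we take $\theta=\theta_0+\delta_Tv$ for a fixed unit vector $v$ and apply Lemma \ref{lem:nearby}.

\medskip\noindent\emph{Part (i).}
A sequence $\lambda\in\ell^2$ is orthogonal to $\cF(\theta_0)\nu$ for all finitely supported $\nu$ exactly when $\sum_j\lambda_{\tau+j}'F_{j,k}(\theta_0)=0$ for all $\tau\le-1$ and $k\ge1$. Since the block has no exact Euler equation, these sequences $\cF(\theta_0)\nu$ are dense in $\ell^2$.

Summability of the moving average coefficients gives $\sup_k\sum_t\|G_{t,k}\|<\infty$. By \eqref{eq:decay}, the sequences $\{Y(\theta)-Y(\theta_0)\}/\|\theta-\theta_0\|$ are therefore dominated, term by term, by a single summable sequence. So they form a relatively compact subset of $\ell^2$.

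By density, finitely many sequences of the form $-\cF(\theta_0)\nu$, with $\nu$ finitely supported, approximate this whole set to within $1/(4L)$. With $\delta_T=LT^{-1/2}$, we can thus choose $\nu$ such that
\[
\|\nu\|_1=O(\delta_T),\qquad \|Y(\theta)-Y(\theta_0)+\cF(\theta_0)\nu\|_2\le\frac{\delta_T}{4L}.
\]
Also, $\|\{\cF(\theta)-\cF(\theta_0)\}\nu\|_2\le C\delta_T\|\nu\|_1=O(1/T)$. Taking $\gamma=0$ gives $T\|\mathbf d\|_2^2\le1/16+o(1)$.

\medskip\noindent\emph{Part (ii).}
Here $Y_m(\theta)=\theta\rho^m(1-\phi^{m+1})$ for $m\ge0$, and $Y_m(\theta)=0$ for $m<0$. Let $\theta=1+\delta$ and $\gamma=0$. Let the only nonzero entries of $\nu$ be
\[
\nu_{-1,m+1}=-\frac{\delta\rho^m(1-\phi^{m+1})}{\theta(1-\phi)\phi^{m+1}},\qquad0\le m<\ell.
\]
Then $\mathbf d_m=0$ for $m<\ell$, and
\[
\|\mathbf d\|_2\le C|\delta|\rho^\ell,\qquad\|\nu\|_1\le C|\delta|\sum_{0\le m<\ell}(\rho/\phi)^m.
\]

If $\rho<\phi$, take $\ell=\infty$. For every small $\delta$ the lemma applies with $\mathbf d=0$, so the two Gaussian laws coincide.

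If $\rho>\phi$, take $\ell=\lceil\log T/(2\log(1/\phi))\rceil$ and $\delta=\delta_T=c_1(\phi/\rho)^\ell$. Then $\|\nu\|_1\le Cc_1$ and $\sqrt T\|\mathbf d\|_2\le Cc_1\sqrt T\phi^\ell\le Cc_1$. The lemma applies for small $c_1$, and $\delta_T$ has the stated order.

\medskip\noindent\emph{Part (iii).}
Here $Y_m(\theta)=0$ for $m<0$. For $m\ge0$, \eqref{eq:decay} and $\kappa<\rho$ give
\[
\|Y_m(\theta)-Y_m(\theta_0)\|\le C\delta_T\sum_{t=0}^m\kappa^{m-t}\rho^t\le C\delta_T\rho^m.
\]
Take $\ell=\lceil\log T/(2\log(1/r_0))\rceil$ and $\delta_T=c_1(r_0/\rho)^\ell$. Set $\nu=0$ and
\[
\gamma_m=\{Y_m(\theta_0)-Y_m(\theta)\}\1\{m<\ell\}.
\]
For $m<\ell$ we have $\delta_T\le c_1(r_0/\rho)^{m+1}$, so $\|\gamma_m\|\le Cc_1r_0^{m+1}$ for all $m\ge0$. Moreover, $\sqrt T\|\mathbf d\|_2\le C\sqrt T\delta_T\rho^\ell\le Cc_1$. The lemma applies for small $c_1$, and $\delta_T$ has the stated order.
\end{proof}

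\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Armstrong, T. B., and M. Koles\'ar (2021). Sensitivity analysis using approximate moment condition models. \emph{Quantitative Economics} 12.
\item Auclert, A., B. Bard\'oczy, M. Rognlie, and L. Straub (2021). Using the sequence-space Jacobian to solve and estimate heterogeneous-agent models. \emph{Econometrica} 89.
\item Auclert, A., M. Rognlie, and L. Straub (2020). Micro jumps, macro humps: Monetary policy and business cycles in an estimated HANK model. NBER Working Paper.
\item Auclert, A., M. Rognlie, and L. Straub (2023). Determinacy and existence in the sequence space. Manuscript.
\item Barnichon, R., and G. Mesters (2020). Identifying modern macro equations with old shocks. \emph{Quarterly Journal of Economics} 135.
\item Bauer, M. D., and E. T. Swanson (2023). A reassessment of monetary policy surprises and high-frequency identification. \emph{NBER Macroeconomics Annual} 37.
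\item Bonhomme, S., and M. Weidner (2022). Minimizing sensitivity to model misspecification. \emph{Quantitative Economics} 13.
\item Brillinger, D. R. (1981). \emph{Time Series: Data Analysis and Theory}. Holden-Day.
\item Cai, M. (2026). Explaining the macroeconomic inertia puzzle. arXiv:2607.27548.
\item Carvalho, C. (2006). Heterogeneity in price stickiness and the real effects of monetary shocks. \emph{Frontiers of Macroeconomics} 2.
\item Cumby, R. E., J. Huizinga, and M. Obstfeld (1983). Two-step two-stage least squares estimation in models with rational expectations. \emph{Journal of Econometrics} 21.
\item Demanet, L., and A. Townsend (2019). Stable extrapolation of analytic functions. \emph{Foundations of Computational Mathematics} 19.
\item Hansen, L. P., and K. J. Singleton (1982). Generalized instrumental variables estimation of nonlinear rational expectations models. \emph{Econometrica} 50.
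\item Kato, T. (1976). \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer.
\item Liu, L., M. Plagborg-M{\o}ller, and N. M. P. Tan (2026). Limited-information estimation of heterogeneous agent models. arXiv:2608.13953.
\item Mankiw, N. G., and R. Reis (2002). Sticky information versus sticky prices: A proposal to replace the New Keynesian Phillips curve. \emph{Quarterly Journal of Economics} 117.
\item Sontag, E. D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12.
\item Stock, J. H., and J. H. Wright (2000). GMM with weak identification. \emph{Econometrica} 68.
\end{list}

\end{document}
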